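\documentclass[12pt]{amsart}

\newcommand{\kt}{K_t}
\newcommand{\kr}{K_{r,f}}
\newcommand{\ym}{\mathcal{YM}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{The Yang-Mills Measure as a Sum over Colored Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bullock, Frohman and
Kania-Bartoszy\'nska that the Kauffman bracket skein algebra
$\kt(\Sigma_g)$ of a closed surface carries a local, diffeomorphism
invariant trace. The trace is defined on diagrams without crossings, by
coloring their complementary regions, and no recoupling theory is used.
One argument covers $|t|\neq 0,1$ and all roots of unity. At $t=-1$ a
Fourier series identifies the trace with the symplectic measure.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein algebra of a closed surface $\Sigma_g$ deforms
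an algebra of functions on the space $\mathcal{M}(\Sigma_g)$ of
$SU(2)$-characters of $\pi_1(\Sigma_g)$. Bullock, Frohman and
Kania-Bartoszy\'nska \cite{BFK} showed that integration against Goldman's
symplectic measure \cite{G} deforms along with it. The result is a local,
diffeomorphism invariant trace, the Yang-Mills measure, which exists for
$|t|\neq 0,1$, for $t=\pm1$ and for $t=e^{\pi i/2r}$.

Their construction starts with surfaces with boundary, where the trace
comes from the computation of the skein module of a connected sum of
copies of $S^1\times S^2$. On a closed surface it is an infinite series.
The terms are evaluated on colored spines as products of tetrahedral
coefficients, and these are bounded using the orthogonality of $6j$
symbols. A second estimate shows that the sum is invariant under
handle-slides. Frohman and Kania-Bartoszy\'nska \cite{FK} later proved
that the measure of a link is given by the shadow state sum of Kirillov,
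Reshetikhin and Turaev \cite{KR,Tu}. Their derivation takes the existence
theorem from \cite{BFK}.

For a diagram without crossings the shadow formula has only one kind of
factor: a quantum dimension for each region, raised to the Euler
characteristic of that region. Carrega \cite{C} used this to compute
brackets in connected sums of copies of $S^1\times S^2$. The same weights
are familiar from the passage between height models and loop models, in the
work of Pasquier \cite{Pa} and Kostov \cite{Ko}.

In this paper the crossingless formula is the definition. The formula is
not new; our contribution is to deduce the existence theorem from it. The
sum converges because the Euler characteristics of the regions add up to
$2-2g$. It makes no reference to a spine or a puncture, so it is visibly
diffeomorphism invariant and there are no handle-slides to check. The
trace property comes from a calculation at one crossing, together with the
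fact that when one multicurve lies over another every region has gleam zero
in the sense of \cite{Tu}. The only theorem quoted in constructing the
trace is that multicurves give a basis of the skein algebra. Jones--Wenzl
idempotents appear only because locality is phrased in terms of them. At
$t=-1$, where \cite{BFK} relies on Forman's small area limit \cite{F}, we
use instead the moment polytope of Jeffrey and Weitsman \cite{JW}.

The plan is the following. Section 2 fixes notation. Section 3 defines the
state sum on surfaces with boundary and shows that it is a local trace.
Section 4 proves the theorem for closed surfaces. Section 5 treats roots of
unity and the symplectic measure.

\section{Preliminaries}

Let $F$ be a compact oriented surface, $I=[0,1]$, and $t$ a nonzero complex
number. The algebra $\kt(F)$ is spanned by isotopy classes of framed links
in $F\times I$, subject to Kauffman's relations: a crossing is $t$ times
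one smoothing plus $t^{-1}$ times the other, and a trivial circle can be
traded for the scalar $-t^2-t^{-2}$. The product $\alpha*\beta$ places
$\alpha$ over $\beta$. A {\em trace} is a linear functional that takes the
same value on $\alpha*\beta$ and $\beta*\alpha$.

A {\em multicurve} is a finite, possibly empty, union of disjoint simple
closed curves in the interior of $F$. A diffeomorphism $\varphi$ of $F$
acts on $\kt(F)$ by sending each multicurve $\gamma$ to $\varphi(\gamma)$.
By a theorem of Przytycki \cite{P}, the isotopy classes of multicurves with
no component bounding a disk are a basis of $\kt(F)$. Hence an isotopy
invariant function of multicurves extends to a linear functional on
$\kt(F)$ as soon as it satisfies the {\em circle relation}: adding the
boundary of a disk disjoint from the multicurve multiplies the value by
$-t^2-t^{-2}$.

Put $\Delta_{-1}=0$, and for $n\geq 0$ let
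\[ \Delta_n=(-1)^n[n+1]=(-1)^n\left(t^{2n}+t^{2n-4}+\dots+t^{-2n}\right).\]
Thus $\Delta_0=1$ and $\Delta_1=-t^2-t^{-2}$. Comparing coefficients gives
\begin{align}
\Delta_{n-1}+\Delta_{n+1}&=\Delta_1\Delta_n, \label{rec}\\
t^{\pm1}\Delta_{n+1}+t^{\mp1}\Delta_n&=(-1)^{n+1}t^{\pm(2n+3)}.
\label{tel}
\end{align}
Let $r$ be the least positive integer with $[r]=0$, or $r=\infty$ if there
is none. It is finite exactly when $t$ is a root of unity with $t^4\neq1$,
and the notation is consistent with $t=e^{\pi i/2r}$ for $r\geq2$. A
{\em color} is an integer $n$ with $0\leq n\leq r-2$. If $n$ is a color
then $\Delta_n\neq0$, and $n\pm1$ is either a color or has
$\Delta_{n\pm1}=0$.

For $m\leq r-1$ the Jones--Wenzl idempotent $f_m$ is a linear combination
of crossingless diagrams in a rectangle, with $m$ endpoints on the top and
$m$ on the bottom. We use three textbook facts \cite[Chapter 13]{Li}.
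Joining two adjacent top endpoints of $f_m$ by a cap gives zero. The
difference between $f_m$ and $m$ parallel strands is a combination of
diagrams with fewer than $m$ strands running from top to bottom. The
closures $s_m$ of the $f_m$ around an annulus are given by
$s_0=\emptyset$, the core $s_1$, and
\begin{equation}\label{cheb}
s_{m+1}=s_1*s_m-s_{m-1}.
\end{equation}

\section{The State Sum in a Handlebody}

In this section $t$ is any nonzero complex number. The {\em regions} of a
diagram in a surface are the components of the complement of a thin open
neighborhood of the diagram. A {\em coloring} $c$ assigns a color to each
region, so that the colors on the two sides of every strand differ by
exactly one. Its {\em weight} is
\[ w(c)=\prod_R \Delta_{c(R)}^{\chi(R)},\]
where $R$ runs over the regions and $\chi$ is the Euler characteristic.

\begin{lemma}[{\bf The Circle Lemma}]\label{circle}
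Let $c$ be a coloring of a diagram, and add to the diagram the boundary of
a disk lying inside one region. The weights of the extensions of $c$ over
the new disk add up to $\Delta_1w(c)$.
\end{lemma}

\begin{proof}
Say the region has color $a$. Its Euler characteristic drops by one, and
the disk is colored $a-1$ or $a+1$. The total is
$w(c)(\Delta_{a-1}+\Delta_{a+1})/\Delta_a$. Apply (\ref{rec}).
\end{proof}

For the rest of the section every component of $F$ has nonempty boundary.
For a color $n$ and a multicurve $\gamma$, let
\[ Z_n(\gamma)=\sum_c w(c),\]
summed over the finitely many colorings of $\gamma$ in which every region
meeting $\partial F$ has color $n$. By the Circle Lemma, $Z_n$ extends to a
linear functional on $\kt(F)$.

\begin{prop}\label{trace}
Each $Z_n$ is a trace.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be transverse multicurves, and let
$D=\alpha\cup\beta$. At a crossing of $\alpha*\beta$, the smoothing with
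coefficient $t$ joins two opposite corners. Call these corners positive and
the other two negative. Given a coloring of $D$ and a crossing $x$, let
$a,a'$ be the colors of the positive corners and $b,b'$ those of the
negative corners. Using the Kronecker delta, put
\[ W_x^{\pm}=t^{\pm1}\frac{\delta_{a,a'}}{\Delta_a}
            +t^{\mp1}\frac{\delta_{b,b'}}{\Delta_b}.\]

Smoothing all the crossings gives a multicurve whose regions are those of
$D$ with one band attached at each crossing. Its colorings are the
colorings of $D$ in which the two ends of each band agree. A band lowers
the Euler characteristic by one, so a band of color $a$ divides the weight
by $\Delta_a$. Summing over all smoothings,
\begin{equation}\label{expand}
Z_n(\alpha*\beta)=\sum_c w(c)\prod_xW_x^+,\qquad
Z_n(\beta*\alpha)=\sum_c w(c)\prod_xW_x^-,
\end{equation}
where $c$ runs over the colorings of $D$ with color $n$ along $\partial F$.
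We show that these sums agree term by term.

Let $h(a)=a(a+2)$. We claim that
\begin{equation}\label{switch}
W_x^+=t^{\,h(b)+h(b')-h(a)-h(a')}\,W_x^-.
\end{equation}
The claim is unchanged by exchanging $(a,a')$ with $(b,b')$, so there are
two cases. If $b\neq b'$, then $a=a'$ and $\{b,b'\}=\{a-1,a+1\}$. Here
$W_x^\pm=t^{\pm1}/\Delta_a$, and the exponent in (\ref{switch}) is $2$. If
$a=a'$ and $b=b'=a+1$, then (\ref{tel}) gives
\[ W_x^\pm=\frac{(-1)^{a+1}t^{\pm(2a+3)}}{\Delta_a\Delta_{a+1}},\]
and the exponent is $2(2a+3)$. This proves (\ref{switch}).

Multiply (\ref{switch}) over all crossings. A region $R$ contributes
$h(c(R))$ to the exponent for each of its negative corners, and $-h(c(R))$
for each positive one. Walk around a boundary circle of $R$, keeping $R$ on
the left. At the corners we pass alternately from $\alpha$ to $\beta$ and
from $\beta$ to $\alpha$. Since $\alpha$ is always on top, the signs of the
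corners alternate. So every region contributes zero, and
$\prod_xW_x^+=\prod_xW_x^-$.
\end{proof}

The next lemma gives locality, and also the passage to the reduced skein
algebra at roots of unity.

\begin{lemma}\label{idem}
Let $\alpha$ be a skein whose diagram meets a rectangle $Q\subset F$ in
$f_m$, with $m>0$.
\begin{itemize}
\item[(a)] If the left and right sides of $Q$ lie in $\partial F$, then
$Z_0(\alpha)=0$.
\item[(b)] If $m=r-1$, then $Z_n(\alpha)=0$ for every color $n$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume there are no crossings outside $Q$. A coloring of a
crossingless diagram $y$ in $Q$ reads along the top as a sequence
$p=(p_0,\dots,p_m)$ with steps $\pm1$, and along the bottom as a sequence
$q$. Let $y(p,q)$ be the total weight of the colorings of $y$ with these
readings. It is zero if an entry of $p$ is not a color. By the Circle Lemma
it extends linearly to skeins in $Q$. Gluing two regions along an interval
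of color $a$ divides the weight by $\Delta_a$, so $Z_n(\alpha)$ is a linear
combination of the numbers $f_m(p,q)$. In case (a) only sequences with
$p_0=p_m=0$ occur.

Suppose $f_m(p,q)\neq0$. If $p_{j-1}=p_{j+1}=a$, let $p^{\pm}$ be $p$ with
$p_j$ set equal to $a\pm1$. A cap over the interval carrying $p_j$ leaves
that color free, and joins the two neighboring regions by a band of color
$a$. The cap kills $f_m$, so
\[ \Delta_a^{-1}\left(f_m(p^+,q)+f_m(p^-,q)\right)=0.\]
Thus $f_m(p,q)$ stays nonzero when two adjacent steps of $p$ are exchanged,
and hence under any reordering of the steps. Say there are $u$ steps up and
$d$ steps down. Taking the down steps first shows that $p_0-d\geq0$, and
taking the up steps first shows that $p_0+u\leq r-2$. In case (a) the first
inequality fails, since $p_0=0$ and $d=m/2$. In case (b) the two together
give $m\leq r-2$, which is false.
\end{proof}

Following \cite{BFK,FK}, a functional defined for all surfaces with
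boundary is {\em local} if it obeys two rules for each proper arc $k$. On
skeins that miss $k$, its value is unchanged by cutting the surface along
$k$. On skeins that cross $k$ in a single idempotent $f_m$ with $m>0$, it
vanishes.

\begin{prop}\label{local}
The trace $Z_0$ is local. It is the only linear functional on $\kt(F)$ that
has value $1$ on the empty skein and vanishes on the skeins in
Lemma \ref{idem}.
\end{prop}

\begin{proof}
Cutting along an arc disjoint from a multicurve affects only a region of
color $0$, and $\Delta_0=1$. This is the first rule, and
Lemma \ref{idem}(a) is the second.

For uniqueness, choose disjoint arcs that cut $F$ into disks. If a diagram
meets one of them in $N>0$ points, insert $f_m$ into $m=\min(N,r-1)$
adjacent strands there. The result is a skein as in Lemma \ref{idem}, and
it differs from the original by diagrams with fewer intersections. By
induction we reach diagrams in the disks, which are multiples of the empty
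skein.
\end{proof}

In \cite{BFK}, for $t$ not a root of unity, $\ym(\alpha)$ is defined by the
equation $\alpha=\ym(\alpha)\emptyset$ in the skein module of the double of
$F\times I$. The skeins of Lemma \ref{idem}(a) vanish there, because
sliding $f_m$ around the sphere obtained by doubling $k\times I$ multiplies
them by $t^{\pm2m(m+2)}\neq1$. So that functional is $Z_0$. From now on we
write $\ym=Z_0$ on surfaces with boundary, for every $t$.

\section{The State Sum on a Closed Surface}

Let $\Sigma_{g,1}$ be the complement of an open disk $B$ in $\Sigma_g$, and
place the skeins $s_n$ in a collar of its boundary.

\begin{lemma}\label{term}
For a multicurve $\gamma\subset\Sigma_{g,1}$ and a color $n$,
\[ \Delta_n\ym(\gamma*s_n)=\Delta_nZ_n(\gamma)=\sum_{c(B)=n}w(c),\]
where the sum is over the colorings of $\gamma$ in the closed surface
$\Sigma_g$ that give color $n$ to the region containing $B$.
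\end{lemma}

\begin{proof}
A curve parallel to the boundary cuts off an annulus, which has Euler
characteristic zero. Hence
$Z_n(\alpha*s_1)=Z_{n-1}(\alpha)+Z_{n+1}(\alpha)$ for every skein $\alpha$,
where $Z_j=0$ if $j$ is not a color. By (\ref{cheb}) and induction,
$Z_0(\alpha*s_n)=Z_n(\alpha)$. Filling in $B$ raises the Euler
characteristic of its region by one, which accounts for the factor
$\Delta_n$.
\end{proof}

For the rest of this section assume that $|t|\neq1$ or $t^4=1$. In the
first case $|\Delta_n|$ grows geometrically, since
$[n]=(t^{2n}-t^{-2n})/(t^2-t^{-2})$. In the second, $|\Delta_n|=n+1$. In
both, $|\Delta_{n+1}/\Delta_n|$ is never zero and tends to
$\max(|t|^2,|t|^{-2})$, so it stays between $M^{-1}$ and $M$ for some
$M\geq1$.

\begin{lemma}\label{est}
For each multicurve $\gamma\subset\Sigma_{g,1}$ there is a constant $C$,
independent of $n$, such that
\[ \sum_{c(B)=n}|w(c)|\leq C\,|\Delta_n|^{2-2g}.\]
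\end{lemma}

\begin{proof}
If $\gamma$ has $m$ components, the sum has at most $2^m$ terms, and every
color that occurs is within $m$ of $n$. Therefore
$|\Delta_{c(R)}|^{\chi(R)}\leq M^{m|\chi(R)|}|\Delta_n|^{\chi(R)}$.
Multiply over the regions and use $\sum_R\chi(R)=2-2g$.
\end{proof}

\begin{theorem}\label{main}
Let $g>1$, and suppose that $|t|\neq0,1$ or $t^4=1$. For every
$\alpha\in\kt(\Sigma_{g,1})$ the series
\begin{equation}\label{series}
\sum_{n=0}^{\infty}(-1)^n[n+1]\,\ym(\alpha*s_n)
\end{equation}
converges absolutely, and its sum depends only on the image of $\alpha$ in
$\kt(\Sigma_g)$. The resulting functional
$\ym:\kt(\Sigma_g)\rightarrow\mathbb{C}$ is a diffeomorphism invariant
trace. On a multicurve it is the sum over all colorings,
\begin{equation}\label{state}
\ym(\gamma)=\sum_c\prod_R\Delta_{c(R)}^{\chi(R)}.
\end{equation}
\end{theorem}

\begin{proof}
Take (\ref{state}) as the definition. Any multicurve can be isotoped off
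$B$, so the sum converges absolutely by Lemma \ref{est}. It is unchanged by
diffeomorphisms of $\Sigma_g$, and in particular by isotopies. It satisfies
the circle relation by Lemma \ref{circle}. It therefore defines a
diffeomorphism invariant linear functional on $\kt(\Sigma_g)$.

By Lemma \ref{term}, the pullback of this functional to $\kt(\Sigma_{g,1})$
is the series (\ref{series}), and equals $\sum_n\Delta_nZ_n$. This is a
trace by Proposition \ref{trace}. Since
$\kt(\Sigma_{g,1})\rightarrow\kt(\Sigma_g)$ is a surjective homomorphism of
algebras, $\ym$ is a trace on $\kt(\Sigma_g)$.
\end{proof}

Locality on a closed surface consists of the rule (\ref{series}) for
removing a disk, followed by the rules for cutting along arcs. By
Proposition \ref{local} the trace in Theorem \ref{main} is local, and these
rules determine it up to normalization.

On the torus the series is replaced, as in \cite{BFK}, by
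\[ \lim_{N\rightarrow\infty}\frac1N\sum_{n=0}^N\Delta_n\ym(\alpha*s_n).\]
For a multicurve the partial sum is $\sum_{c(B)\leq N}w(c)$. Moving $B$ to
another region affects only colorings with $c(B)$ at a bounded distance
from $N$, so by Lemma \ref{est} it changes this sum by a bounded amount. We
may therefore move $B$ out of the way and erase the $l$ trivial components,
innermost first, by the Circle Lemma. There remain $m\geq0$ parallel
essential curves. Now every weight is $1$, and for $n\geq m$ there are
$\binom{m}{m/2}$ colorings with $c(B)=n$, where this number is read as zero
for odd $m$. So the limit exists and equals $\Delta_1^l\binom{m}{m/2}$. It
defines a diffeomorphism invariant functional on $\kt(\Sigma_1)$, which is
a trace because its pullback is a limit of traces. On the sphere the
algebra is $\mathbb{C}$, and there is nothing to prove.

\section{Roots of Unity}

The values $t^4=1$ were included in Section 4. At every other root of
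unity $r$ is finite. The reduced algebra $\kr(\Sigma_g)$ is the quotient of
$\kt(\Sigma_g)$ by the span of the skeins containing $f_{r-1}$.

\begin{theorem}
Suppose that $r$ is finite, for instance $t=e^{\pi i/2r}$ with $r\geq2$.
For every $g$, the sum $\sum_{n=0}^{r-2}\Delta_n\ym(\alpha*s_n)$ defines a
local, diffeomorphism invariant trace on $\kt(\Sigma_g)$. It is given by
(\ref{state}), and it descends to $\kr(\Sigma_g)$.
\end{theorem}

\begin{proof}
All sums are finite, so the proof of Theorem \ref{main} applies without
Lemma \ref{est}. A skein containing $f_{r-1}$ can be drawn in
$\Sigma_{g,1}$ with the idempotent alone in a rectangle, and then
Lemma \ref{idem}(b) shows that $\sum_n\Delta_nZ_n$ vanishes on it.
\end{proof}

Now let $t=-1$ and $g>1$, so that $\Delta_n=(-1)^n(n+1)$. A skein $\alpha$
determines a function $\hat\alpha$ on $\mathcal{M}(\Sigma_g)$. For a
multicurve with components $\gamma_i$ it is
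$\hat\gamma(\rho)=\prod_i(-\mathrm{tr}\,\rho(\gamma_i))$. Let $\mu$ be the
symplectic measure, normalized to have total mass
$\ym(\emptyset)=\sum_{n\geq1}n^{2-2g}$.

We need one fact about $\mu$. Let $T$ be the tetrahedron of points
$(x,y,z)\in[0,\pi]^3$ at which the four numbers
\begin{equation}\label{four}
y+z-x,\qquad x+z-y,\qquad x+y-z,\qquad 2\pi-x-y-z
\end{equation}
are nonnegative. Given a pants decomposition $C_1,\dots,C_{3g-3}$ of
$\Sigma_g$, define $\theta_j\in[0,\pi]$ by
$\mathrm{tr}\,\rho(C_j)=2\cos\theta_j$. Let $P\subset[0,\pi]^{3g-3}$ be the
polytope on which the three boundary angles of each pair of pants form a
point of $T$. By Jeffrey and Weitsman \cite{JW} (see also \cite{Ra}), the
map $(\theta_1,\dots,\theta_{3g-3})$ pushes $\mu$ forward to a constant
multiple of Lebesgue measure on $P$.

\begin{theorem}
At $t=-1$, for every skein $\alpha$,
\[ \ym(\alpha)=\int_{\mathcal{M}(\Sigma_g)}\hat\alpha\,d\mu.\]
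\end{theorem}

\begin{proof}
The computation follows Witten's evaluation of the volume by gluing pairs
of pants \cite{Wi}. Let $u_n(\theta)=(-1)^n\sin((n+1)\theta)$. These
functions are orthogonal on $[0,\pi]$ for $n\geq0$, and
$-2\cos\theta\,u_n=u_{n-1}+u_{n+1}$ with $u_{-1}=0$. Hence
\begin{equation}\label{walks}
\frac2\pi\int_0^\pi(-2\cos\theta)^m\,u_n(\theta)u_{n'}(\theta)\,d\theta
\end{equation}
counts the sequences of colors that go from $n$ to $n'$ in $m$ steps of
$\pm1$.

Next, at points of $(0,\pi)^3$ not on $\partial T$,
\begin{equation}\label{pants}
\sum_{n=0}^\infty\frac{u_n(x)u_n(y)u_n(z)}{\Delta_n}
=\frac\pi4\,\mathbf{1}_T(x,y,z),
\end{equation}
and the partial sums are uniformly bounded. To see this, call the numbers
(\ref{four}) $\phi_1,\dots,\phi_4$. They add up to $2\pi$, and at most one
is negative, since any two have positive sum. We have
$4\sin kx\sin ky\sin kz=\sum_i\sin k\phi_i$. The series
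$\sum_{k\geq1}\sin(k\phi)/k$ has uniformly bounded partial sums, and
converges to $(\pi\,\mathrm{sgn}\,\phi-\phi)/2$ for $0<|\phi|<2\pi$. So the
left side of (\ref{pants}) is
$\frac\pi8\left(\sum_i\mathrm{sgn}\,\phi_i-2\right)$, as required.

It is enough to prove the theorem for a multicurve $\gamma$ without trivial
components. Such a multicurve consists of $m_j\geq0$ parallel copies of
each curve $C_j$ of some pants decomposition, and
$\hat\gamma=\prod_j(-2\cos\theta_j)^{m_j}$. Expand $\mathbf{1}_P$ using one
copy of (\ref{pants}) for each pair of pants $v$, and integrate term by
term, by bounded convergence. By (\ref{walks}),
\[ \int\hat\gamma\,d\mu=K\sum\prod_v\Delta_{n_v}^{-1},\]
with $K$ independent of the $m_j$. The sum is over all choices of a color
$n_v$ for each pair of pants and, for each $j$, a sequence of $m_j$ steps
joining the colors on the two sides of $C_j$. These choices are exactly the
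colorings of $\gamma$. Pants have Euler characteristic $-1$ and annuli have
Euler characteristic $0$, so the sum is $\ym(\gamma)$. Taking all $m_j=0$
shows that $K=1$.
\end{proof}

The same conclusion holds for the torus, with total mass $1$. There the
angle $\theta$ of an essential simple curve is uniformly distributed, and
the mean of $(-2\cos\theta)^m$ is $\binom{m}{m/2}$.

We finish with the behavior near the unit circle, for $g>1$. If $|t|\neq1$
then $|[n]|\geq\kappa n$, where
$\kappa=\bigl||t|^2-|t|^{-2}\bigr|/|t^2-t^{-2}|$. A multicurve without
trivial components has $\chi(R)\leq0$ for every region, so each $|w(c)|$ is
at most $\kappa^{2-2g}$ times its value at $t=\pm1$. By dominated
convergence, $\ym_t(\gamma)\rightarrow\ym_{\pm1}(\gamma)$ when
$t\rightarrow\pm1$ with $\kappa$ bounded away from zero, that is,
nontangentially. The same follows for colored spines, which are
combinations of multicurves with coefficients continuous at $\pm1$.

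Theorem 4 in the arXiv version of \cite{BFK} states this limit for
arbitrary approach with $|t|\neq1$, but some restriction is necessary.
Consider
\[ \ym(\emptyset)=(t^2-t^{-2})^{2g-2}
\sum_{n\geq1}(t^{2n}-t^{-2n})^{2-2g}\]
at $t=\lambda e^{\pi i/2k}$, with $k\geq2$ fixed and $\lambda\uparrow1$.
The terms of the sum with $k\mid n$ are positive, and the first has order
$(1-\lambda)^{2-2g}$. The others total $O((1-\lambda)^{-1})$, because for
them $|t^{2n}-t^{-2n}|\geq\lambda^{-2n}\sin(\pi/k)$. So $\ym(\emptyset)$ is
unbounded near each of the points $e^{\pi i/2k}$, and these accumulate at
$1$. Finally, if $|t|=1$ and $t$ is not a root of unity, then every term of
the sum has modulus at least $2^{2-2g}$, and the series diverges, as
observed in \cite{BFK}.

\end{document}
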